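# REVERSAL OF THE MOLECULAR ALIGNMENT IN MONOLAYERS OF ORTHO-PARA HYDROGEN

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The NMR splitting of (*ortho*)$_c$(*para*)$_{1-c}$ hydrogen monolayers on boron nitride vanishes at a temperature $T_x(c)$, which has been described by fitting a random crystalline field. We prove that the full quantum quadrupolar interaction $\Gamma$ produces such a zero in a weak, uniform, positive field $V$. The crossover obeys
$$V=9cT_x\,s(\Gamma/T_x)\,[1+O(c\min\{1,\Gamma/T_x\})],$$
where $s$ is an elementary function. This equation has no adjustable parameter. It holds at all concentrations when the temperature is high, and at all temperatures when the concentration is low. Three terms of the weak-field expansion $T_x=25c\Gamma^2/2V+\dots$ are found exactly for every $c$. In dilute layers the crossover is re-entrant, and it disappears above $V\simeq2.796\,c\Gamma$. Randomness of the crystalline field is shown to lower $T_x$.

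## I. INTRODUCTION

NMR measurements on commensurate hydrogen monolayers on boron nitride [1] distinguish two para-rotational regimes, PR-A and PR-B, neither of which has long-range orientational order. The doublet splitting, which measures the mean alignment $\sigma$ of the ortho molecules, passes through zero on the line $T_x(c)$ between them. The mean-field theory of Harris and Berlinsky [2] predicts the pinwheel phase seen at high concentration on graphite [3] and on boron nitride. A restricted-trace calculation [4] describes the loss of that phase on dilution. In the disordered mean-field solution, however, $\sigma$ always has the sign of the crystalline field.

The only theory of $T_x(c)$ known to us is that of Kokshenev and Sullivan [5]. They truncated the electric quadrupole-quadrupole (EQQ) interaction, neglected the local eccentricity, and averaged over Gaussian local fields. This gave a cubic equation for $T_x$ containing two fitted parameters and an assumed concentration dependence of the crystal-field variance. They noted that the description fails above $c=0.45$ and called for an analysis that retains all the local order parameters.

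We give such an analysis for the untruncated model, with controlled errors. Its starting points come from work on the bulk solid. The pair spectrum is due to Nakamura [6]. High-temperature trace expansions were developed by Berlinsky and Harris [7]. Harris [8] showed that ortho neighbors induce a local alignment of order $(\Gamma/T)^2$, which broadens the bulk NMR line. In a close-packed crystal this alignment averages to zero over the bond directions. In a plane it does not, and it competes with the substrate field. The new results are the resulting crossover equation with its error bound, the monolayer series through fourth order, and the complete shape of the PR-B region at low concentration.

## II. MICROSCOPIC DESCRIPTION

Each site of a triangular lattice carries a $J=1$ rotor ($c_i=1$) independently with probability $c>0$. The occupations are quenched. We use the Cartesian states $|x\rangle,|y\rangle,|z\rangle$, with $z$ normal to the layer, and write $P_{\mathbf n}=|\mathbf n\rangle\langle\mathbf n|$. The alignment operator is
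$$\hat\sigma=1-\tfrac32\hat J_z^2=\tfrac12(3P_z-1).$$
Let $q_0,\dots,q_4$ be real symmetric traceless $3\times3$ matrices with ${\rm tr}\,q_\mu q_\nu=\delta_{\mu\nu}$. The nearest-neighbor Hamiltonian is
$$
H=\Gamma\sum_{\langle ij\rangle}c_ic_jA_{ij}-\frac{2V}{3}\sum_ic_i\hat\sigma_i,\qquad 
A_{ij}=\sum_{\mu\nu}K^{ij}_{\mu\nu}\,q_\mu^{(i)}q_\nu^{(j)} .\tag{1}
$$
Here $\Gamma=6Q^2/25R_0^5$. The matrix $K^{ij}$ has eigenvalues $6,-4,1$ on the components with $|m|=0,1,2$ about the bond. For axes along the normal, the coupling retained in Ref. [5] is the part $\frac32\hat\sigma_i\hat\sigma_j$ of $A_{ij}$.

We put
$$\kappa=\Gamma/T,\qquad u=V/T,$$
and define $\sigma(u,\kappa)$ as the configurational mean of $\langle\hat\sigma_i\rangle_T$ at an occupied site, in the limit of large periodic samples. As in Ref. [5], PR-A means $\sigma>0$ and PR-B means $\sigma<0$.

*One and two molecules.* An isolated rotor has the alignment
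$$
g(u)=\frac{e^u-1}{e^u+2}=\frac u3+\frac{u^2}{18}+O(u^3).\tag{2a}
$$
For a pair along $x$, the operator $A$ vanishes on the three antisymmetric states. It equals $-4,-4,1$ on the symmetrized states $xy,xz,yz$. On the states $xx,yy,zz$ it is the matrix
$$
\mathcal M=\begin{pmatrix}4&-2&-2\\-2&3/2&1/2\\-2&1/2&3/2\end{pmatrix}.
$$
The levels are thus $6,1,0,-4$, with multiplicities $1,2,4,2$. The alignment per molecule *along the bond*, summed over each level, is $\frac12,-1,0,\frac12$. Its thermal average at $V=0$ is therefore
$$
s(\kappa)=\frac{(e^{2\kappa}-e^{-3\kappa})^2}{2(2e^{4\kappa}+4+2e^{-\kappa}+e^{-6\kappa})}
=\frac{25}{18}\kappa^2\Big[1-\kappa-\frac{47}{36}\kappa^2+O(\kappa^3)\Big].\tag{2b}
$$
For $\kappa>0$ we have $0<s<\frac14$, and $s(\infty)=\frac14$. By axial symmetry about the bond, the alignment along the normal is $-s/2$. It is negative for every bond direction in the layer, and this is what drives the reversal.

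In a field, the pair partition function is, up to a trivial factor,
$$
\begin{aligned}
Z_2&=1+e^{4\kappa}+e^u(2+e^{4\kappa}+e^{-\kappa})+{\rm tr}\,e^{-\kappa\mathcal M+{\rm diag}(0,0,2u)}\\
&=(2+e^u)^2-\frac{3\kappa}2(e^u-1)^2+\frac{\kappa^2}{2}\Big[\frac{169}4+17e^u+\frac94e^{2u}+\frac{17(e^{2u}-1)}{4u}\Big]+O(\kappa^3).
\end{aligned}
$$
The normal alignment of the pair, $\sigma_2=\frac34\partial_u\ln Z_2-\frac12$, is then
$$
\sigma_2=g(u)-\frac{s(\kappa)}2-\frac{u\kappa}4-\frac{u\kappa^2}9+O(u^2\kappa,\,u\kappa^3).\tag{2c}
$$

Two estimates control the larger clusters.

*High temperature, any concentration.* We use the standard inductive form of the polymer expansion (see Ref. [9] for quantum cluster expansions). Let $\kappa$ and the site fields $u_i$ be complex, with modulus at most $r=1/1800$. On a finite set $\Lambda$ of occupied sites, $-H/T$ is a sum of bond and site terms of norm at most $1/300$.

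For a set $E$ of these terms, let $W(E)$ collect the monomials of $e^{-H/T}$ that contain exactly the terms in $E$. It factorizes over the connected components of $E$, and
$$\|W(E)\|\le\delta^{|E|},\qquad\delta=e^{1/300}-1<1/294.$$
Let $\tau$ be the normalized trace and $Z(\Lambda)=\tau(e^{-H/T})$. For an operator $O_i$ at site $i$,
$$
\tau(O_ie^{-H/T})=\tau(O_i)Z(\Lambda\setminus i)+\sum_E\tau\big(O_iW(E)\big)Z(\Lambda\setminus{\rm supp}\,E),\tag{3a}
$$
where $E$ runs over the nonempty connected sets touching $i$. A set with $n$ terms covers at most $n$ other sites. There are at most $49^n$ such sets, since each is traced by a walk of $2n$ steps with seven choices per step.

Take $O_i=1$ and use induction on $|\Lambda|$. Removing a site from a smaller set increases $|Z|$ by at most a factor 2, so
$$
\Big|\frac{Z(\Lambda)}{Z(\Lambda\setminus i)}-1\Big|\le\sum_{n\ge1}(98\delta)^n\le\frac12 .
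$$
This closes the induction. Hence $Z\neq0$, and Eq. (3a) gives
$$
|\langle O_i\rangle_T|\le3\|O_i\|.\tag{3b}
$$
Iterating Eq. (3a) shows that a Taylor coefficient of order $n$ involves only sites within distance $n$ of $i$. The infinite-volume averages therefore exist and are analytic for $|u_i|,|\kappa|<r$, uniformly in the occupations.

*Low concentration, any temperature.* For $c<\frac12$ the occupied clusters of the triangular lattice are finite, and their size distribution has an exponential tail [10]. By translation invariance,
$$
\sigma=\sum_{C\ni i}p(C)\,\sigma_C(u,\kappa),\tag{4a}
$$
where $p(C)$ is the probability that the occupied site $i$ belongs to the cluster $C$, and $\sigma_C$ is the alignment per molecule of $C$.

A derivative of $\sigma_C$ of order $k$ in the real variables $u,\kappa$ is an imaginary-time-ordered cumulant. It involves one operator of norm at most 1 and $k$ operators of norm $O(|C|)$. By Hölder's inequality it is $O(|C|^k)$, uniformly in $u$ and $\kappa$. Thus Eq. (4a) can be differentiated term by term any number of times.

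Single molecules have probability $(1-c)^6$, and pairs have probability $6c(1-c)^8$. Clusters of size $n$ have total probability at most $(36c)^{n-1}$. Consequently
$$
\sigma=g(u)+6c\,[\sigma_2(u,\kappa)-g(u)]+O(c^2).\tag{4b}
$$
For $c\le1/72$, this holds together with any fixed number of derivatives, uniformly for real $u,\kappa$. It also holds for all $c$ in the complex domain $|u|,|\kappa|<r$. There Eq. (3b) bounds the contribution of the event $|C|\ge3$, whose probability is $O(c^2)$.

## III. MACROSCOPIC DESCRIPTION

*The crossover equation.* In any finite sample $\sigma$ is nondecreasing in $u$, because $\ln Z$ is convex. For $c<\frac12$, Eq. (4a) gives more:
$$\partial_u\sigma\ge(1-c)^6g'(u)>0,$$
and $\sigma$ runs from $-\frac12$ to $1$. At each temperature there is therefore exactly one field $V_x=Tu_x$ at which $\sigma=0$. It depends smoothly on $T$, and PR-B is the region $V<V_x$. The free energy is smooth by the same cluster argument. For $c<\frac12$ the boundary is thus a crossover, with no thermodynamic singularity.

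For small $c$, put $u=cw$ with $|w|\le3$ in Eq. (4b). Then
$$\sigma/c=w/3-3s(\kappa)+O(c),$$
and the same holds for derivatives. The implicit function theorem gives a constant $c_1>0$ such that
$$
u_x=9c\,s(\kappa)+O(c^2)\qquad(c\le c_1).\tag{5a}
$$
The estimate holds with three $\kappa$-derivatives, uniformly for $0\le\kappa<\infty$.

Now let $c$ be arbitrary and $\kappa$ small. In the complex domain, $\sigma-g(u)$ is $O(c)$ and vanishes at $\kappa=0$, so it is $O(c|\kappa|)$. Apply Rouché's theorem on $|u|=r/2$. There is a $\kappa_1>0$, independent of $c$, such that for $|\kappa|\le2\kappa_1$ the function $\sigma$ has one simple zero $u_x=O(c)$ inside this circle. The zero is analytic in $\kappa$ and real for real $\kappa$. By monotonicity, every infinite-volume limit of $\sigma$ has the sign of $u-u_x$ for all real $u$.

Substitution in Eq. (4b) shows that the analytic function $u_x-9cs$ is $O(c^2)$ in this disk. By Cauchy's estimates, its Taylor remainders for $|\kappa|\le\kappa_1$ also carry the factor $c^2$.

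The Taylor coefficients follow from the series derived in the Appendix:
$$
\begin{aligned}
\sigma={}&\frac u3\Big[1-\frac92c\kappa+\Big(\frac{55}4c^2-2c\Big)\kappa^2\Big]+\frac{u^2}{18}\\
&-\frac{25}6c\kappa^2\Big[1-\Big(1+\frac{513}{256}c\Big)\kappa-\Big(\frac{47}{36}+\frac{21737}{2304}c+\frac{9101}{9216}c^2\Big)\kappa^2\Big]\\
&+O(u^3,\,u^2\kappa,\,u\kappa^3,\,\kappa^5).
\end{aligned}\tag{5b}
$$
Solving $\sigma=0$ gives
$$
u_x=\frac{25}2c\kappa^2\,[1+b_1\kappa+b_2\kappa^2+O(\kappa^3)],\tag{5c}
$$
$$
b_1=\frac{639}{256}c-1,\qquad b_2=-\frac{47}{36}-\frac{32297}{2304}c-\frac{32303}{9216}c^2 .
$$

Comparison with Eq. (2b) shows that $u_x-9cs=O(c^2\kappa^3)$ for $\kappa\le\kappa_1$. For $\kappa\ge\kappa_1$ the function $s$ is bounded away from zero, and Eq. (5a) applies. Hence, **whenever $c\le c_1$ or $\Gamma/T_x\le\kappa_1$, the PR-A/PR-B boundary is given by**
$$
\boxed{\,V=9c\,T_x\,s(\Gamma/T_x)\,\big[1+O\big(c\min\{1,\Gamma/T_x\}\big)\big]\,}\tag{6a}
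$$
with an absolute constant in the error term. This replaces the fitted cubic equation of Ref. [5]. After decreasing $c_1$ and $\kappa_1$ if necessary, the bracket is positive. In this region a zero of $\sigma$ therefore requires $V>0$.

Equation (5c) can be inverted when $V/c\Gamma$ is small and positive. For every $0<c\le1$ the alignment changes sign at
$$
T_x=\Theta+b_1\Gamma+(b_2-b_1^2)\frac{\Gamma^2}{\Theta}+O\Big(\frac{\Gamma^3}{\Theta^2}\Big),\qquad\Theta=\frac{25c\Gamma^2}{2V}.\tag{6b}
$$
This includes the pure ortho layer, so the reversal needs no disorder of any kind.

*Re-entrance.* We next show that, for small $c$, the function $V_x(T)$ has exactly one maximum. From Eq. (2b), with $y=5\kappa/2$,
$$
\frac{\kappa}{2s}=2\kappa+\frac y5(\coth y-1)+\frac{y\,(5+4e^{2y/5})}{10\sinh^2y}.\tag{7a}
$$
The function $y\coth y$ is convex. The last term is a positive combination of the functions $k(y)=ye^{\alpha y}/\sinh^2y$ with $\alpha=0$ and $\frac25$, for which
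$$
\frac{k''}{k}=\frac2{\sinh^2y}-\frac1{y^2}+\Big(2\coth y-\frac1y-\alpha\Big)^2 .
$$
For $y\le1$ the first term exceeds $1/y^2$. For $y\ge1$ we have $2(\coth y-1/y)>0.62>\alpha$, so the last term exceeds $1/y^2$.

Thus $\kappa/s$ has a positive second derivative, and it diverges at both ends of $(0,\infty)$. It follows that $9s/\kappa$ has a single critical point, a nondegenerate maximum. Its value is $2.796$, at $\kappa\simeq0.504$.

The remainder in Eq. (5a) vanishes at $\kappa=0$, so it may be divided by $\kappa$. This gives
$$V_x/c\Gamma=9s/\kappa+O(c),$$
together with two derivatives. On any fixed interval $0\le\kappa\le\kappa_2$ with $\kappa_2>1$, the single maximum therefore persists for small $c$.

It remains to exclude critical points at large $\kappa$. With $D=\kappa\partial_\kappa+u\partial_u$,
$$
\frac{d}{d\kappa}\frac{u_x}{\kappa}=-\frac{D\sigma}{\kappa^2\,\partial_u\sigma}.
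$$
For a cluster with density matrix $\rho$, the quantity $D\sigma_C$ is the covariance of $\ln\rho$ with the alignment per molecule. Its modulus is at most $\frac32$ times the entropy, hence at most $\frac32|C|\ln3$. So $D$ can be applied to Eq. (4b) with an error $O(c^2)$ uniform in $\kappa$.

For a pair at large $\kappa$ and $|u|\le1$, the two lowest states have weights in the ratio $1:e^u$. The other states have probability $O(e^{-4\kappa})$. Thus $D\sigma_2=O(u)+O(\kappa e^{-4\kappa})$, and on the boundary
$$
D\sigma=c\,[3s+O(c)+O(\kappa e^{-4\kappa})].
$$
This is positive for $\kappa\ge\kappa_2$ if $\kappa_2$ is large and $c$ is small, which proves the claim.

Since $V_x\to0$ both as $T\to0$ and as $T\to\infty$, the sign of $\sigma$ in a dilute layer is now determined for all $V$ and $T$. Put
$$
V_{\max}\simeq2.796\,c\Gamma\,[1+O(c)],\qquad\text{attained at }T\simeq1.98\,\Gamma\,[1+O(c)].\tag{7b}
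$$

- For $V\le0$ the alignment is negative at all temperatures.
- For $0<V<V_{\max}$ it has **exactly two zeros**. Cooling gives the sequence PR-A, PR-B, PR-A.
- For $V>V_{\max}$ it is positive at all temperatures.

As $V/c\Gamma\to0^+$, the upper zero is given by Eq. (6b), and the lower one is asymptotic to $(4V/9c)[1+O(c)]$.

The low-temperature sign can also be established in an explicit range of $c$. Let $V>0$ and $T\to0$. Single molecules have alignment 1. Pairs have alignment $\frac14$ for small $V$, where the ground state is the symmetrized $xz$, and at least $\frac14$ for larger $V$ by monotonicity. All other molecules have alignment at least $-\frac12$. Hence
$$
\sigma(T\to0)\ge-\frac12+\frac32(1-c)^6+\frac92c(1-c)^8>0\qquad(c\le0.2).\tag{7c}
$$
For $c\le0.2$, any PR-B interval in a positive field must therefore end at a nonzero temperature.

*Random crystalline fields.* In Ref. [5] the zero is attributed to a Gaussian spread of local fields. Such a spread cannot produce it. The function $g$ is strictly increasing, and
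$$
g(\xi)+g(-\xi)=\frac{(e^\xi-1)^2}{(e^\xi+2)(2e^\xi+1)}\ge0 .
$$
Denoting disorder averages by a bar, we obtain for any symmetrically distributed $\xi$
$$
\overline{g(u+\xi)}>\overline{g(\xi)}\ge0\qquad(u>0).\tag{8a}
$$
The mean molecular and reaction fields of Ref. [5] vanish at $\sigma=0$, leaving a positive mean crystalline field. By Eq. (8a), $\sigma=0$ is then not a solution for any variance. The zero found there comes from replacing the average of $(1-\sigma_i)/(1+2\sigma_i)$ by its value at the mean alignment. That step drops a term of the same order as the variance term that is kept.

Field disorder is easily included in the full model. Let $V_i=V+\Delta\xi_i$, with the $\xi_i$ bounded, identically distributed, of zero mean and unit variance, and independent of each other and of the occupations. The bound (3b) still applies. To second order only the single-site term $u_i^2/18$ is affected, so
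$$
\sigma=\frac V{3T}+\frac{V^2+\Delta^2-27c\Gamma V-75c\Gamma^2}{18T^2}+O(T^{-3}).\tag{8b}
$$
For fixed $c$ and $\Delta^2<75c\Gamma^2$, this gives as $V\to0^+$
$$
T_x\sim\frac{75c\Gamma^2-\Delta^2}{6V}.\tag{8c}
$$
Field disorder contributes $-\Delta^2/6V$ to $T_x$, whereas the corresponding term in Ref. [5] is $+\Delta^2/2V$.

*Local order at the crossover.* By reflection symmetry in the plane, the normal is a principal axis of every molecule. For small $\kappa$ and $u=O(\kappa^2)$, only single sites and pairs contribute to the one-molecule density matrix at second order:
$$
\rho_i=\frac13+\frac u3\Big(P_z-\frac13\Big)+s\sum_jc_j\Big(P_{\mathbf n_{ij}}-\frac13\Big)+O(\kappa^3).
$$
The sum runs over the six neighbors, at bond angles $\theta_j$. Let $\eta_i=\langle\hat J_x^2-\hat J_y^2\rangle_T$ be the eccentricity in the in-plane principal axes. On the boundary, up to $O(\kappa^3)$,
$$
\sigma_i=\frac s2\Big(6c-\sum_jc_j\Big),\qquad|\eta_i|=s\,\Big|\sum_jc_je^{2i\theta_j}\Big|.
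$$
Averaging and using Eq. (6a), we find, up to $O(\kappa^5)$,
$$
\overline{\eta_i^2}=4\,\overline{\sigma_i^2}=6c(1-c)s^2,\qquad
\overline{\sigma_i^2-\eta_i^2}=-\frac{1-c}{18c}\Big(\frac V{T_x}\Big)^2.\tag{9}
$$
The second quantity is the additional order parameter $\Delta q$ proposed in Ref. [5], here referred to the normal. The root-mean-square eccentricity is twice the root-mean-square alignment, so it cannot be neglected near $T_x$.

Neighboring ortho molecules have $\langle\hat\sigma_i\hat\sigma_j\rangle_T=-\frac38\kappa+O(\kappa^2)$. This confirms the antiferro-type correlation that Ref. [5] inferred from its fits.

*Relation to experiment.* Reference [5] quotes $T_x=1.64$ K at $c=0.44$, with $\Gamma=0.50$ K. For these values the leading term of Eq. (6a) gives $V=0.54$ K. The estimates quoted there are about $0.6$ K from line shapes on boron nitride, and $0.70\pm0.10$ K overall. The mechanism thus has the right size.

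This is only an estimate. The constants $c_1$ and $\kappa_1$ in our proofs are small, and the measured point lies outside their range. Indeed $b_2\kappa^2\simeq-0.76$ there. We do not claim to reproduce the whole measured curve. In particular, Eq. (6b) increases with $c$, while the curve fitted in Ref. [5] turns down at larger $c$.

## IV. CONCLUSIONS

In a planar layer the EQQ interaction generates a negative mean alignment without long-range order and without a random substrate. Its balance against a uniform positive field gives the parameter-free crossover equation (6a) and the expansion (6b). Gaussian field fluctuations, the mechanism proposed earlier, cannot by themselves reverse the alignment.

Two consequences can be tested directly. First, the $c\Gamma^2$ term in Eq. (8b) is about twice the molecular-field term $c\Gamma V$ for the accepted parameters. It should be included whenever $V$ and $\Gamma$ are extracted from high-temperature splittings. Second, a dilute layer on a substrate with a weak positive field should show two zeros of the mean alignment. As ortho-para conversion proceeds, these should merge near $T=2\Gamma$ when $c$ falls to about $0.36\,V/\Gamma$.

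A controlled calculation at the intermediate concentrations and temperatures of the boron nitride data remains open.

## APPENDIX: DERIVATION OF EQ. (5b)

Take $q_0=\sqrt{2/3}\,\hat\sigma$, and let $\sqrt2\,q_1,\dots,\sqrt2\,q_4$ be the dyads $xx-yy$, $xy+yx$, $xz+zx$, $yz+zy$. The bonds at $0^\circ$ and $\pm60^\circ$ have
$$
K=\frac14\begin{pmatrix}9&-5\sqrt3&0\\-5\sqrt3&19&0\\0&0&-16\end{pmatrix}\oplus\begin{pmatrix}-4&0\\0&1\end{pmatrix},
$$
$$
K_\pm=\frac1{16}\begin{pmatrix}36&10\sqrt3&\mp30\\10\sqrt3&-29&\mp35\sqrt3\\\mp30&\mp35\sqrt3&41\end{pmatrix}\oplus\frac14\begin{pmatrix}-1&\mp5\sqrt3\\\mp5\sqrt3&-11\end{pmatrix}.
$$
Define $e=(1,0,0,0,0)$ and
$$S_{\mu\nu}={\rm tr}(\hat\sigma q_\mu q_\nu),\qquad S={\rm diag}\big(\tfrac12,-\tfrac12,-\tfrac12,\tfrac14,\tfrac14\big).$$
Below, $A,B,C$ denote bonds and their operators. For a bond $A$ at angle $\theta$, the eigenvector of $K_A$ with eigenvalue 6 is
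$$a_A=\tfrac12(-1,\sqrt3\cos2\theta,\sqrt3\sin2\theta,0,0).$$
We write $a$ and $a_+$ for $\theta=0^\circ$ and $60^\circ$. Over the six bonds at a site, $\sum a_A=-3e$ and $\sum K_Ae=\frac{27}2e$. Also $|K_Ae|^2=\frac{39}4$.

Three rules evaluate all the traces.

1. The trace ${\rm tr}(q_\mu q_\nu q_\rho)$ is symmetric in all its indices.
2. The Cayley–Hamilton identity for traceless $q$ is $q^3=\frac12q\,{\rm tr}\,q^2+\frac13{\rm tr}\,q^3$. Its polarized forms give the sums over operator orderings.
3. By the pair spectrum, the traceless part of the partial trace of $A^n$ is $\sqrt{2/3}\,r_n\,a_A\cdot q$, with $r_n=\frac12[6^n-2+(-4)^n]$. Thus $r_2=25$ and $r_3=75$.

We need the matrices
$$N=K_+K_-,\qquad N'=K_+SK_-,\qquad X=K_+KK_-,$$
$$
Y_{\mu\nu}={\rm Tr}(A^2q_\mu\otimes q_\nu),\qquad U_{\mu\nu}={\rm tr}(Fq_\mu q_\nu).
$$
Here $A$ lies along $x$, and $F=\sqrt{3/2}\,(Ke)\cdot q={\rm diag}(-3,\frac34,\frac94)$.

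The eigenmatrices $p_\mu$ of $K$, with eigenvalues $k_\mu$, are also the pair wave functions of the nonzero levels. The eigenvalues of $Y$ are therefore $\sum_\mu k_\mu^2\,{\rm tr}(p_\mu p_\nu p_\mu p_\nu)$, which equals $\frac{23}3,-4,6$ for $|m|=0,1,2$. The required entries are:

| | 00 | 01 = 10 | 11 | 22 | 33 | 44 |
|---|---|---|---|---|---|---|
| $256N$ | 696 | $-980\sqrt3$ | −2534 | −2894 | −1184 | 736 |
| $512N'$ | 1896 | $1700\sqrt3$ | 3134 | 1094 | −592 | 368 |
| $1024X$ | 20964 | $18250\sqrt3$ | 86179 | −73321 | −5056 | 26944 |
| $12Y$ | 77 | $-5\sqrt3$ | 87 | −48 | −48 | 72 |
| $8U$ | 9 | $5\sqrt3$ | −9 | −9 | −3 | 12 |

The other entries of $Y$ and $U$ vanish. The other nonzero entries of $256N$ are antisymmetric: $900$, $-2150\sqrt3$ and $800\sqrt3$ in positions 02, 12 and 34. It follows that
$$
{\rm tr}\,SX=\frac{9525}{1024},\qquad{\rm tr}\,UX=\frac{479475}{4096},\qquad{\rm tr}\,SN^2=\frac{779675}{8192},
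$$
$$
{\rm tr}\,N'Y=\frac{61675}{1024},\qquad{\rm tr}\,NKU=-\frac{55575}{2048},\qquad e\cdot Na=-\frac{909}{128}.
$$

*Terms containing the field.* By Eq. (2c), pairs contribute $-\frac32cu\kappa-\frac23cu\kappa^2$. The only other graph of order $u\kappa^2$ is a two-bond chain with $\hat\sigma$ at both ends. It gives
$$
\frac{c^2u\kappa^2}{27}\Big[\Big(\frac{27}2\Big)^2-6\cdot\frac{39}4\Big]=\frac{55}{12}c^2u\kappa^2 .
$$

*Zero-field terms.* With $h=\sum c_ic_jA_{ij}$ and $M=\sum c_i\hat\sigma_i$,
$$
\langle M\rangle_T=\frac{\kappa^2}2\tau(Mh^2)-\frac{\kappa^3}6\tau(Mh^3)+\frac{\kappa^4}{24}\big[\tau(Mh^4)-6\tau(Mh^2)\tau(h^2)\big]+\dots
$$
Disconnected graphs cancel. A site met by only one bond operator gives zero unless it carries $\hat\sigma$. A graph on $n$ sites enters $\sigma$ with the factor $c^{n-1}3^{-n}$. Graphs on two sites sum to $-3cs$. The list below exhausts the others through fourth order.

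**(a) An $n$-fold bond with one single bond attached** ($n=2,3$). All $n+1$ orderings give $r_n\,a_A\cdot K_Be$. At a given site,
$$\sum_{A\ne B}a_A\cdot K_Be=-\tfrac{81}2+18=-\tfrac{45}2.$$
The contribution is $\frac{125}{12}c^2(\kappa^3-\kappa^4)$.

**(b) A triangle.** There are six triangle vertices per lattice site, and the six orderings are equal. The contribution is
$$-\tfrac6{27}c^2\kappa^3\,{\rm tr}\,SX=-\tfrac{3175}{1536}c^2\kappa^3.$$

**(c) Two double bonds with a common site.** Rule 2 gives
$${\rm tr}\,q^4=\tfrac12({\rm tr}\,q^2)^2,\qquad{\rm tr}\,\hat\sigma q^4=\tfrac12{\rm tr}\,q^2\,{\rm tr}\,\hat\sigma q^2+\tfrac13{\rm tr}\,q^3\,{\rm tr}\,\hat\sigma q.$$
Polarize these identities and sum over the three positions of $\hat\sigma$. With ${\rm tr}K^2=70$ and ${\rm tr}\,SK^2=-\frac{25}2$, the factorized terms total $-2625$ per unordered pair of bonds. The subtraction $-6\tau(Mh^2)\tau(h^2)$ adds $7000$. Each *ordered* pair therefore has the weight
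$$
\frac{4375}2+{\rm tr}(SK_A^2K_B^2)+2\,{\rm tr}(K_ASK_AK_B^2)+25\,e\cdot K_A^2a_B .
$$
The averages of $K_A^2$ and $K_ASK_A$ over bond directions are, respectively,
$${\rm diag}\big(\tfrac{39}4,\tfrac{173}8,\tfrac{173}8,\tfrac{17}2,\tfrac{17}2\big),\qquad{\rm diag}\big(\tfrac3{16},-\tfrac{271}{32},-\tfrac{271}{32},\tfrac{17}8,\tfrac{17}8\big).$$
The last three terms of the weight thus average to $-\frac{2325}2$ over all 36 pairs. For $A=B$ they equal $-\frac{3225}2$. The 30 pairs with $A\ne B$ total $65625-41850+9675=33450$. Division by $24\cdot27$ gives $\frac{5575}{108}c^2\kappa^4$.

**(d) A triangle with one bond doubled.** There are six per site, each with twelve orderings. With $\hat\sigma$ opposite the double bond, rule 1 gives $12\,{\rm tr}\,N'Y$. With $\hat\sigma$ at either end of it, rules 2 and 3 give $50\,e\cdot Na+4\,{\rm tr}\,NKU$. The three positions total $-\frac{26175}{128}$. The contribution is $-\frac{8725}{4608}c^2\kappa^4$.

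**(e) A path $A^2BC$ on four sites.** Each of the twelve orderings gives $25\,a_A\cdot K_BK_Ce$. Fix $B$, sum over $A$ and $C$, and remove the two choices that close a triangle:
$$
(-3e-a)\cdot K\big(\tfrac{27}2e-Ke\big)-2\,e\cdot Na=-\tfrac{315}8+\tfrac{909}{64}=-\tfrac{1611}{64}.
$$
Multiplication by $6\cdot12\cdot25/(24\cdot81)$ gives $-\frac{4475}{192}c^3\kappa^4$.

**(f) A triangle with one single bond attached.** The 24 orderings are equal. The four possible attached bonds insert $F+\frac{27}4\hat\sigma$ at the vertex. The contribution is
$$
\tfrac6{81}\big({\rm tr}\,UX+\tfrac{27}4{\rm tr}\,SX\big)c^3\kappa^4=\tfrac{40925}{3072}c^3\kappa^4 .
$$

**(g) A rhombus.** There are twelve rhombus vertices per site, and the 24 orderings are equal. The contribution is
$$\tfrac{12}{81}c^3\kappa^4\,{\rm tr}\,SN^2=\tfrac{779675}{55296}c^3\kappa^4.$$

In units of $\frac{25}6$, the coefficients of $c^2\kappa^3$, $c^2\kappa^4$ and $c^3\kappa^4$ are
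$$
\frac52-\frac{127}{256}=\frac{513}{256},\qquad-\frac52+\frac{223}{18}-\frac{349}{768}=\frac{21737}{2304},
$$
$$
-\frac{179}{32}+\frac{1637}{512}+\frac{31187}{9216}=\frac{9101}{9216}.
$$
This establishes Eq. (5b).

The third-order traces can be checked against the bulk solid. In a close-packed crystal $\sum a_A=0$, and each bond lies in four triangles. The pair graph and graphs (a) and (b) multiply the leading mean-square local tensor by $1-2\kappa+\lambda c\kappa$, where
$$
\lambda=4-\frac83\,a_+\cdot K_-a-\frac{16}{75}\Big(\frac15{\rm tr}\,UX-\frac{19}{20}{\rm tr}\,SX\Big)=4-\frac{59}8-\frac{199}{64}=-\frac{415}{64}.
$$
This is the coefficient found by Harris [8] for the bulk NMR second moment.
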